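# Persistent homology of the generalized Aubry-André-Harper model: equivalence with multifractal analysis and its breakdown on the ordered line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work suggests that persistent homology detects the same phases of the generalized Aubry-André-Harper model as participation ratios do, together with an additional "ordered line". We prove this correspondence and find all of its exceptions. Unless the parameters and energy admit a solution of constant intensity, the $q$th moment of the feature lifetimes of a real eigenstate equals its generalized inverse participation ratio up to explicit size-independent factors, for every $q>0$. The two multifractal spectra therefore coincide, and the persistent and Shannon entropies distinguish the same phases. Off the ordered lines, the moment bounds extend to arbitrary wavepackets outside an arbitrarily small fraction of propagation distances. Near the ordered line the equivalence fails. The dip in the persistent entropy of an open chain of $N$ sites has width of order $1/N$, and we obtain its shape in closed form.

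## I. Introduction

Quasiperiodic lattices support extended, localized and critical waves even in one dimension [1–3]. These are usually told apart by the scaling of moments of the intensity, which defines the multifractal spectrum [4]. Such moments ignore the order of the sites, and so carry no information about the shape of a profile.

Persistent homology describes shape by pairing the minima and maxima of a profile and assigning each pair a lifetime [5]. He *et al.* [6] applied it to a generalized Aubry-André-Harper (AAH) model. For the ground state they found numerically that the sum of squared lifetimes scales like the inverse participation ratio (IPR), and that the persistent entropy scales like the Shannon entropy. They also found a line of parameters along which the persistent entropy dips, and traced it to an exact plane wave eigenstate. They anticipated that the full multifractal spectra would agree, and asked whether the persistence observables could be treated analytically.

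Related work does not settle these questions. Persistence statistics of many-body localization landscapes have been studied numerically [7]. A recent theorem gives conditions on persistence diagrams under which their entropy separates two phases [8], but it does not derive those conditions from a Hamiltonian. Rigorous estimates for the lifetimes of Lipschitz functions and Laplace eigenfunctions are mainly upper bounds [9–11]. What is needed here is a lower bound that is uniform in the system size, and we know of no earlier one for this model.

In this article we prove such a bound for eigenstates throughout the spectrum, with an exact list of exceptions (Theorem 1). It establishes the anticipated equality of multifractal spectra for all $q>0$. We then solve the crossover at the ordered line, where that equality is false (Theorem 2). Finally, we extend the bound to arbitrary initial states (Theorem 3).

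Section II introduces the model and its states of constant intensity. Section III treats eigenfunctions, Sec. IV treats propagation, and Sec. V concludes.

## II. Generalized AAH model

The Hamiltonian [1,6] is

$$
(\hat H\psi)_n=c_n\psi_{n+1}+c_{n-1}\psi_{n-1}+v_n\psi_n, \tag{1}
$$

where $c_n=c(x_n)$, $v_n=v(x_n)$, $x_n=nQ+k$, and

$$
c(x)=t+V_2\cos(x+Q/2),\qquad v(x)=V_1\cos x,\qquad t>0 .
$$

For $V_1,V_2\ge0$ the localized phase is $V_1>2\max(t,V_2)$. The rest of the plane is divided into the extended phase $V_2<t$ and the critical phase $V_2>t$ [1–3]. Our proofs do not use this classification. We assume throughout that

$$
\mu=\min_{1\le j\le8}|\sin(jQ/2)|>0 .
$$

This holds for the value $Q=(1+\sqrt5)\pi$ of Ref. [6], and uniformly for its high-order rational approximants.

A *sample* is a ring of $N\ge45$ sites, $n=0,\dots,N-1$, governed by Eq. (1) except at a *seam*. There, $v_0$ and the two bonds at site $0$ may be any real numbers bounded by a fixed constant. This covers commensurate rings and incommensurate rings. It also covers the open chain, obtained by cutting both bonds and setting $\psi_0=0$. On a sample, $|n-m|$ denotes distance around the ring.

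For a normalized state with intensity $I_n=|\psi_n|^2$, the conventional measures are

$$
\mathrm{IPR}_q=\sum_n I_n^q,\qquad S=-\sum_n I_n\ln I_n .
$$

The multifractal spectrum $\tau(q)$ is defined by $\mathrm{IPR}_q= N^{-\tau(q)+o(1)}$.

Persistent homology cannot see a flat profile, so we first ask when the intensity can be flat. A real solution of $\hat H\psi=E\psi$ with constant intensity has $\psi_{n\pm1}/\psi_n\in\{1,-1\}$. This suggests considering the four functions

$$
F_{\sigma\sigma'}(x)=E-v(x)-\sigma c(x)-\sigma'c(x-Q),\qquad \sigma,\sigma'=\pm1 .
$$

Let $\Delta$ be the smallest of their maximum norms. Explicitly,

$$
\Delta=\min\Big\{\min_{\sigma=\pm1}\big(|E-2\sigma t|+|V_1+2\sigma V_2\cos\tfrac Q2|\big),\ |E|+\sqrt{V_1^2+4V_2^2\sin^2\tfrac Q2}\Big\}. \tag{2}
$$

Thus $\Delta$ vanishes in exactly three cases:

- $V_1=2V_2\cos(Q/2)$ and $E=-2t$, with solution $\psi_n=(-1)^n$. This is the ordered line of Ref. [6].
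- $V_1=-2V_2\cos(Q/2)$ and $E=2t$, with solution $\psi_n=1$. This is its mirror image.
- $V_1=V_2=E=0$, with the repeating pattern $(1,1,-1,-1)$.

In every other case the intensity must vary within a fixed number of sites.

**Lemma 1.** *Let $\Delta>0$ and put*

$$
\delta=\min\Big\{\frac12,\ \frac{\mu^2\Delta}{7(t+|V_2|)}\Big\}. \tag{3}
$$

*Suppose a real $\psi$ satisfies $\hat H\psi=E\psi$, with the coefficients of Eq. (1), at nine consecutive sites. Then $\min I\le(1-\delta)\max I$ on the eleven sites involved.*

*Proof.* Otherwise every ratio $\psi_{n\pm1}/\psi_n$ is within $\delta$ of $1$ or $-1$. Dividing the equation by $\psi_n$ gives $|F_{\sigma\sigma'}(x_n)|\le2(t+|V_2|)\delta$ at each of the nine sites, for some pair of signs. Three of the sites share the same pair. Call their phases $y_1,y_2,y_3$.

Since $F=F_{\sigma\sigma'}$ is a trigonometric polynomial of degree at most one,

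$$
F(x)=\sum_{i=1}^3F(y_i)\prod_{j\ne i}\frac{\sin[(x-y_j)/2]}{\sin[(y_i-y_j)/2]} .
$$

Hence $\Delta\le6(t+|V_2|)\delta/\mu^2\le6\Delta/7$, a contradiction. ∎

Near the ordered line we use the detuning $\epsilon=V_1-2V_2\cos(Q/2)$ and write $u_n=(-1)^n\psi_n$. Since $v_n+2t=c_n+c_{n-1}+\epsilon\cos x_n$, any state with $\psi_0=0$ satisfies

$$
\langle\psi|\hat H+2t|\psi\rangle=\sum_{n=0}^{N-1}\big[c_n|u_{n+1}-u_n|^2+\epsilon\cos x_n\,|u_n|^2\big]. \tag{4}
$$

Here $u_0=u_N=0$, and the $c_n$ are those of Eq. (1).

The flat state is not the ground state in the critical phase. Suppose $\epsilon=0$, $|V_2|>t$ and $Q/2\pi$ is irrational. Bonds with $c_n<-(|V_2|-t)/2$ then occur with bounded gaps. Take $u=1$ between two successive such bonds and $u=0$ elsewhere. Equation (4) shows that the ground state energy of large samples lies below $-2t$ by a fixed amount, so its $\Delta$ is bounded away from zero.

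## III. Persistent homology of eigenfunctions

The sublevel set filtration follows the arcs of the ring on which $I_n$ lies below a rising threshold. An arc is born at a local minimum. When two arcs merge at a local maximum, the younger one dies. We pair the global minimum with the global maximum, so that every feature has a finite lifetime.

It is convenient to attach each lifetime to the site where its feature dies. Order the sites by intensity, breaking ties by index. Starting from $m$, walk left until just before the first higher site, and let $b_-$ be the lowest intensity met, including $I_m$. Define $b_+$ in the same way on the right. Then

$$
\ell_m=I_m-\max(b_-,b_+),
$$

with $\ell_m=\max I-\min I$ at the highest site. The nonzero $\ell_m$ are exactly the feature lifetimes. We will use three elementary properties.

- **(P1)** $0\le\ell_m\le I_m$.
- **(P2)** If $n_-<n<n_+$ and $I_{n_\pm}\le I_n-h$ with $h>0$, then some site between $n_-$ and $n_+$ has $\ell_m\ge h$. The highest such site works, since its two walks reach $n_-$ and $n_+$.
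- **(P3)** $\sum_m\ell_m=\frac12\sum_n|I_{n+1}-I_n|$. To see this, integrate over thresholds, noting that the number of living features is half the number of threshold crossings.

The summary statistics of Ref. [6] are the lifetime norms and the persistent entropy,

$$
\mathcal P_q^q=\sum_m\ell_m^q,\qquad \mathcal E=-\sum_mp_m\ln p_m,\qquad p_m=\ell_m/\mathcal P_1 .
$$

### Equivalence with the multifractal spectrum

**Theorem 1.** *Let $\psi$ be a real eigenstate of any sample, with $\Delta>0$ and with $\delta$ given by Eq. (3). Then at every site*

$$
\ell_n\le I_n\le\frac3\delta\max_m e^{-\delta|n-m|/44}\,\ell_m . \tag{5}
$$

*Consequently, for every $q>0$,*

$$
\Big(\frac\delta3\Big)^q\tanh\Big(\frac{q\delta}{88}\Big)\,\mathrm{IPR}_q\le\mathcal P_q^q\le\mathrm{IPR}_q . \tag{6}
$$

*Conversely, if $\Delta=0$, there are arbitrarily large samples with an eigenstate at energy $E$ for which all lifetimes vanish.*

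*Proof.* Put $\theta=(1-\delta)^{-1/2}$. Call a site $n$ with $I_n>0$ *high* if $I_m\le\theta I_n$ whenever $|m-n|\le22$.

The seam alters the eigenvalue equation at three consecutive sites only. So the 22 sites on each side of a high site contain a block of eleven to which Lemma 1 applies. Each side therefore has a site with intensity at most $(1-\delta)\theta I_n=I_n/\theta$. By (P2), some site within distance 22 of $n$ has

$$
\ell_m\ge(1-1/\theta)I_n\ge\delta I_n/2 .
$$

From a site that is not high, we can move at most 22 sites and multiply the intensity by more than $\theta$. Starting from any $n$ with $I_n>0$, we thus reach a high site after some number $j\ge0$ of moves. This gives a site $m$ with

$$
|n-m|\le22(j+1),\qquad I_n\le(2/\delta)\,\theta^{-j}\ell_m .
$$

Since $2\theta<3$ and $\ln\theta\ge\delta/2$, the upper bound in Eq. (5) follows. The lower bound is (P1).

To obtain Eq. (6), raise Eq. (5) to the power $q$, bound the maximum by a sum, and use $\sum_{j\in\mathbb Z}e^{-\gamma|j|}=\coth(\gamma/2)$.

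For the converse, take $N$ divisible by four and one of the three flat solutions of Sec. II. Keep the bonds of Eq. (1), and choose $v_0$ so that the equation also holds at site $0$. ∎

Along any sequence of real eigenstates with $\delta$ bounded below, $\mathcal P_q^q$ and $\mathrm{IPR}_q$ therefore have the same scaling exponent for every $q>0$. If that exponent does not exist, their upper and lower exponents still agree. The result holds for every phase $k$ and on the phase boundaries. It also holds on the ordered line at energies bounded away from $-2t$.

The range $q>0$ cannot be extended to $q=0$. A state bound to a strong seam has $|E-v_n|>|c_n|+|c_{n-1}|$ in the bulk, and hence no peak there. It has at most three features, although its support can contain of order $N$ sites.

The cosine form of the modulation was needed only for the explicit constants. Let $c$ and $v$ be any real analytic periodic functions, let $Q/2\pi$ be irrational, and suppose that no $F_{\sigma\sigma'}$ vanishes identically. The four functions then have finitely many zeros, say $R$ in total. Among any $R+1$ consecutive sites there is one where all four are nonzero. By compactness in $k$, there is one where all four exceed a fixed constant in modulus. This replaces Lemma 1, and Eqs. (5) and (6) follow with other constants. In particular, a chain with uniform hopping and a nonconstant analytic potential has no exceptional energy.

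The entropies need a separate argument, because both sides of Eq. (6) are of order one at $q=1$.

**Corollary.** *Under the hypotheses of Eq. (5), there is a constant $C$, depending only on $\delta$, such that*

$$
\frac1C\le\frac{1+\mathcal E}{1+S}\le C,\qquad \frac1C\le\frac{1+\ln N-\mathcal E}{1+\ln N-S}\le C, \tag{7}
$$

*and*

$$
|\mathcal E-S|\le C\big(1+\sqrt{\mathcal V}\big),\qquad \mathcal V=\sum_nI_n(\ln I_n+S)^2 . \tag{8}
$$

*Along a sequence with $\delta$ bounded below, if $\tau(q)$ exists near $q=1$ and is differentiable there, then $\mathcal E/\ln N$ and $S/\ln N$ both tend to $\tau'(1)$.*

*Proof.* Let $B=(3/\delta)\coth(\delta/88)$. Let $K$ be the probability distribution proportional to $e^{-\delta|j|/44}$ on $\mathbb Z$, wrapped onto the ring. Theorem 1 gives $1/B\le\mathcal P_1\le1$, and hence

$$
p\le BI,\qquad I\le B\,(K*p).
$$

Write $h[\cdot]$ for the Shannon entropy. If two distributions satisfy $\alpha\le B\beta$, then $\beta$ is a mixture containing $\alpha$ with weight $1/B$. The standard bounds on the entropy of a mixture give

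$$
h[\alpha]\le Bh[\beta],\qquad \ln N-h[\alpha]\le B(\ln N-h[\beta]+\ln2).
$$

Apply these to both pairs above. Since $\mathcal E\le h[K*p]\le\mathcal E+h[K]$, and $h[K]$ is bounded independently of $N$, Eq. (7) follows.

Next, Gibbs' inequality and $p\le BI$ give

$$
-\sum_np_n\ln I_n-\ln B\le\mathcal E\le-\sum_np_n\ln I_n .
$$

By the Cauchy-Schwarz inequality, $|\sum_np_n(\ln I_n+S)|\le\sqrt{B\mathcal V}$. This proves Eq. (8).

Finally, Eq. (6) shows that the Rényi entropies of $p$ and $I$ differ by $O(1)$ at each fixed order $q\neq1$. After division by $\ln N$, both tend to $\tau(q)/(q-1)$. Rényi entropies are nonincreasing in $q$, so letting $q\to1$ from both sides proves the last statement. ∎

By Eq. (7), $\mathcal E=o(\ln N)$ exactly when $S=o(\ln N)$, and $\mathcal E=\ln N-o(\ln N)$ exactly when $S=\ln N-o(\ln N)$. The two entropies therefore give the same division into localized, extended and intermediate states.

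### The ordered line

We now consider the regime where $\Delta$ tends to zero. We use the open chain, whose low energy modes are standing waves like those seen in Ref. [6].

**Theorem 2.** *Consider the open chain with $|V_2|<t$ and Diophantine $Q/2\pi$, for example the golden mean.*

*(a) At $\epsilon=0$, the $j$th lowest eigenstate has at most $j$ features. Hence $\mathcal E\le\ln j$ for every $N$.*

*(b) At $\epsilon=s/N$, the ground state satisfies*

$$
S=\ln N+O(1),\qquad \mathcal E=\Big[1-\frac1{\Lambda(s)}\Big]\ln N+O(1), \tag{9}
$$

*uniformly in $k$ and in bounded $s$. Here*

$$
\Lambda(s)=1+\frac{2\bar cA}{V_2}\,\operatorname{artanh}\frac{V_2A}{(t+\bar c)\big(1+\sqrt{1+A^2}\big)}, \tag{10}
$$

$$
\bar c=\sqrt{t^2-V_2^2},\qquad A=\frac{|s|}{2\pi\bar c\,|\sin(Q/2)|}.
$$

*At $V_2=0$, Eq. (10) is read as its limit $\Lambda=\sqrt{1+A^2}$.*

*Proof.* Put $\lambda=E+2t$ and $J_n=c_n(u_{n+1}-u_n)$. The eigenvalue equation becomes

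$$
J_n-J_{n-1}=(\epsilon\cos x_n-\lambda)u_n,\qquad u_0=u_N=0. \tag{11}
$$

(a) All $c_n$ are positive, so $\lambda>0$ by Eq. (4). By Sturm oscillation theory, the $j$th eigenvector $u$ has $j$ nodal domains. On a domain where $u>0$, Eq. (11) makes $J_n$ strictly decreasing, so $u$ has a single peak there. The same holds for $-u$ on the other domains. Each domain therefore carries at most one feature.

(b) *Step 1: the energy.* Let $g(x)=\sin(x+Q/2)/[2\sin(Q/2)]$ and $g_n=g(x_n)$. Then $g_n-g_{n-1}=\cos x_n$. Summation by parts turns Eq. (4), for real $u$, into

$$
\sum_n\big[c_n(u_{n+1}-u_n)^2-\epsilon g_n(u_{n+1}-u_n)(u_{n+1}+u_n)\big].
$$

Completing the square gives $\lambda\ge-C\epsilon^2$. The trial state $u_n=\sin(\pi n/N)$ gives $\lambda\le C/N^2$. Hence $\kappa=N^2\lambda$ is bounded.

*Step 2: the profile.* Set $f_n=NJ_n-sg_nu_n$. Equation (11) is equivalent to

$$
u_{n+1}-u_n=\frac{f_n+sg_nu_n}{Nc_n},\qquad f_{n+1}-f_n=-sg_n(u_{n+1}-u_n)-\frac\kappa Nu_{n+1}. \tag{12}
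$$

Thus $Y_n=(u_n,f_n)^T$ obeys $Y_{n+1}=[1+M(x_n)/N+O(N^{-2})]Y_n$, with

$$
M=\begin{pmatrix}sg/c&1/c\\-\kappa-s^2g^2/c&-sg/c\end{pmatrix}.
$$

Let angle brackets denote the average over $x$. We have $\langle1/c\rangle=1/\bar c$, and $\langle g/c\rangle=0$ by symmetry. So

$$
\langle M\rangle=\begin{pmatrix}0&1/\bar c\\-\bar c\,\omega^2&0\end{pmatrix},\qquad \omega^2=\frac{\kappa+s^2\langle g^2/c\rangle}{\bar c}.
$$

We now apply the standard averaging transformation. Since $M$ is analytic and $Q/2\pi$ is Diophantine, its Fourier series yields a bounded $G$ with

$$
M(x)-\langle M\rangle=G(x+Q)-G(x).
$$

The vector $[1-G(x_n)/N]Y_n$ is then multiplied at each step by $1+\langle M\rangle/N+O(N^{-2})$. Hence $Y_n=e^{n\langle M\rangle/N}Y_0+O(|Y_0|/N)$.

The ground state $u$ is positive by the Perron-Frobenius theorem. Scale it so that $Y_0=(0,\pi\bar c)^T$, and write $y=n/N$. Then $u_n=\pi\sin(\omega y)/\omega+O(1/N)$, with $\omega^2$ real and bounded. The condition $u_N=0$ forces $\omega$ to be within $O(1/N)$ of a positive multiple of $\pi$, and positivity selects $\pi$ itself. Therefore

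$$
u_n=\sin\pi y+O(1/N),\qquad f_n=\pi\bar c\cos\pi y+O(1/N). \tag{13}
$$

In particular, $S=\ln N+O(1)$.

*Step 3: the total lifetime.* Since $\mathcal E$ is unchanged by rescaling the intensity, we may use the profile $u_n^2$. Equations (12) and (13) give

$$
\frac N2\,|u_{n+1}^2-u_n^2|=\frac{\pi\bar c}{c(x_n)}\,\sin\pi y\;\big|\cos\pi y+a(x_n)\sin\pi y\big|+O(1/N),
$$

where $a=sg/(\pi\bar c)$. The leading term is Lipschitz in $y$ and $x_n$.

Split the chain into blocks of about $\sqrt N$ sites and freeze $y$ in each. Koksma's inequality and the discrepancy bound for Diophantine rotations [12] replace the sum over each block by an average over $x$. The resulting error in $\mathcal P_1$ is $O(N^{-b})$ for some $b>0$. Direct integration gives

$$
\int_0^\pi\sin\vartheta\,|\cos\vartheta+a\sin\vartheta|\,d\vartheta=1+a\arctan a .
$$

By (P3), we obtain

$$
\mathcal P_1=1+\big\langle(\bar c/c)\,a\arctan a\big\rangle+O(N^{-b}).
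$$

To evaluate the average, put $\xi=x+Q/2$, so that $a=\pm A\sin\xi$. With $r=V_2/(t+\bar c)$ and $\rho=A/(1+\sqrt{1+A^2})$,

$$
\frac{\sin\xi}{t+V_2\cos\xi}=\frac2{V_2}\sum_{j\ge1}(-1)^{j+1}r^j\sin j\xi,\qquad \arctan(A\sin\xi)=2\sum_{j\ \mathrm{odd}}\frac{\rho^j}j\sin j\xi .
$$

The average of their product is $(2/V_2)\operatorname{artanh}(r\rho)$. Hence $\mathcal P_1=\Lambda(s)+O(N^{-b})$.

*Step 4: the entropy.* By Eq. (13), $u_n^2$ is within $O(1/N)$ of the single-peaked function $\sin^2\pi y$. The longest lifetime is therefore $1+O(1/N)$. Between any other peak and the highest site, the profile never falls more than $O(1/N)$ below that peak. So all other lifetimes are $O(1/N)$.

These short features carry total weight $w=1-1/\Lambda+O(N^{-b})$ in the distribution $p$. There are at most $N$ of them, and each has weight at most $C/N$. Their contribution to $\mathcal E$ thus lies between $w\ln(N/C)$ and $w\ln(N/w)$. The longest feature contributes $O(1)$, which proves Eq. (9). ∎

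Equation (9) gives the full shape of the dip at leading order in $\ln N$. The ratio $\mathcal E/\ln N$ rises quadratically in $N\epsilon$ from zero, and approaches one with a correction of order $1/|N\epsilon|$.

Throughout this window the ground state is fully extended. Step 4 also gives $\mathcal P_q^q/\mathrm{IPR}_q=O(N^{-\min(q,1)})$, so the two multifractal spectra differ at every $q>0$. An intermediate value of $\mathcal E/\ln N$ near the ordered line is therefore not evidence of criticality.

## IV. Propagation dynamics

We next consider solutions of $i\partial_z\psi=\hat H\psi$. An initial state can be flat, so no bound like Eq. (6) holds at every distance $z$. However, the lattice destroys flatness immediately unless its parameters lie on an ordered line.

**Theorem 3.** *Let $Q/2\pi$ be irrational and $V_1\ne\pm2V_2\cos(Q/2)$. For every $q>0$ and $\eta>0$ there are constants $C$ and $N_0$ with the following property. For every sample with $N\ge N_0$, every normalized initial state and every $z_0$,*

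$$
C^{-1}\,\mathrm{IPR}_q(z)\le\mathcal P_q^q(z)\le\mathrm{IPR}_q(z) \tag{14}
$$

*for all $z\in[z_0,z_0+1]$ outside a set of measure at most $\eta$. The constants are uniform in $k$ and in a neighbourhood of $(V_1,V_2,Q)$.*

*If instead $V_1=\pm2V_2\cos(Q/2)$, this conclusion is false for every $q>0$ and $\eta<1$.*

The proof combines a rigidity statement with a compactness argument. This scheme, like the climbing step in Theorem 1, is analogous to the doubling method for nonlinear elliptic equations [13].

**Lemma 2.** *Let $Q/2\pi$ be irrational. If the model on $\mathbb Z$ has a solution with $|\chi_n(z)|=1$ for all $n$ and $z$, then $V_1=\pm2V_2\cos(Q/2)$.*

*Proof.* Write $\chi_n=e^{i\theta_n}$, $\varphi_n=\theta_{n+1}-\theta_n$ and $w_n=c_n\cos\varphi_n$. Divide the evolution equation by $\chi_n$. Its imaginary part says that the current $j(z)=c_n\sin\varphi_n$ is independent of $n$. Its real part is

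$$
-\theta_n'=w_n+w_{n-1}+v_n. \tag{15}
$$

Since $j'=w_n\varphi_n'$, it follows that

$$
j'+w_n(w_{n+1}-w_{n-1}+v_{n+1}-v_n)=0,\qquad w_n^2=c_n^2-j^2. \tag{16}
$$

*Case 1: $V_2=0$.* If $|j|<t$ at some $z$, Eq. (16) shows that $v_{n+1}-v_n$ takes only finitely many values. Otherwise $|j|\equiv t$, so $w_n\equiv0$, each $\varphi_n$ is constant, and Eq. (15) gives $v_{n+1}=v_n$. Either way $V_1=0$, as required.

*Case 2: $V_2\ne0$ and $j\equiv0$.* At most two $c_n$ vanish. On a half-line beyond them, each $\varphi_n$ is a constant multiple of $\pi$. So $E=-\theta_n'(0)$ is independent of $n$ there, and $w_n=\pm c_n$. By Eq. (15), one of the functions $F_{\sigma\sigma'}$ has infinitely many zeros and so vanishes identically. Then $\Delta=0$, and Eq. (2) gives the claim.

*Case 3: $V_2\ne0$ and $j\ne0$ at some $z$.* We show that this is impossible. Fix that $z$. Since $|c_n|\ge|j|$ and the $x_n$ are dense, $t-|V_2|\ge|j|$.

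Let $W(x)^2=c(x)^2-j^2$. Its complex zeros satisfy

$$
\cos(x+Q/2)=(-t\pm|j|)/V_2 .
$$

Both values are real, have the same sign, and have modulus at least one. All zeros therefore have the same real part modulo $2\pi$, and those belonging to the lower sign are simple. Since $Q$ and $2Q$ are not multiples of $2\pi$, the function $W(x+Q)^2$ has a simple zero $x_*$ at which $W(x)^2$ and $W(x-Q)^2$ are nonzero.

Now multiply together the eight expressions

$$
j'\pm W(x)\big[\pm W(x+Q)\pm W(x-Q)+v(x+Q)-v(x)\big].
$$

The product is even in each square root, so it is a trigonometric polynomial. By Eq. (16) it vanishes at every $x_n$, and hence identically. On a small slit disc around $x_*$, one of the eight factors must then vanish identically.

Continuing that factor once around $x_*$ reverses only the sign of $W(x+Q)$. Subtracting the two identities gives $W(x)W(x+Q)\equiv0$, which is false. ∎

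Call a site $n$ *$L$-dominant* for a nonzero state if $I_m\le e^{|m-n|/L}I_n$ for all $m$.

**Lemma 3.** *Fix parameters as in the first part of Theorem 3, and let $\eta>0$. There is an integer $L$ such that the following holds for all samples with $N>2L$ and parameters within $1/L$ of the given ones. If $n$ is $L$-dominant at $z=0$, then for all $z\in[0,1]$ outside a set of measure at most $\eta$, some site with $|m-n|\le L$ has $\ell_m(z)\ge I_n(0)/L$.*

*Proof.* Suppose there is a counterexample for every $L$, with an exceptional set $Z_L$ of measure greater than $\eta$. Move the dominant site to the origin, scale its initial amplitude to one, and extend the sample periodically to $\mathbb Z$. The initial data then satisfy $|\psi_m(0)|\le e^{|m|/2L}$.

Pass to a subsequence along which all coefficients and initial amplitudes converge. Since $N\to\infty$, at most one seam remains in the limit. The coefficients are uniformly bounded, so dominated convergence applies to the power series of $e^{-iz\hat H}\psi(0)$. The solutions therefore converge site by site to a solution $\phi(z)$ with $\phi_0(0)=1$. Each $\phi_m$ is an entire function of $z$, and $\sup_m|\phi_m(z)|$ is locally bounded.

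The set of $z$ lying in infinitely many $Z_L$ has measure at least $\eta$. For such $z$, property (P2) forces

$$
|\phi_m|^2\le\max\big(|\phi_{m_-}|^2,|\phi_{m_+}|^2\big)\quad\text{whenever }m_-<m<m_+ .
$$

A bounded sequence with this property is eventually monotone in each direction. It has limits at $\pm\infty$, and the larger limit is at least $|\phi_0(z)|^2$. Since $\phi_0$ has only finitely many zeros in $[0,1]$, one of the two limits is positive on a set $Z$ of positive measure.

Translate towards that end of the lattice and take another convergent subsequence. This gives a bounded solution $\chi$ of the model without a seam. For $z\in Z$, its intensity is positive and independent of $n$. By analyticity, $|\chi_n(z)|^2=a(z)$ is independent of $n$ for all real $z$.

The continuity equation reads $a'=2(j_n-j_{n-1})$, where the currents $j_n=c_n\operatorname{Im}(\chi_n^*\chi_{n+1})$ are bounded in $n$. Summing over a long interval gives $a'=0$. Thus $a$ is a positive constant, contradicting Lemma 2. ∎

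*Proof of Theorem 3.* The upper bound is (P1). For the lower bound, take $z_0=0$ and choose $L$ from Lemma 3 with $\eta/2$ in place of $\eta$. Let $T$ be the sum of $I_m(0)^q$ over the $L$-dominant sites.

The power series of the propagator gives $|(e^{-iz\hat H})_{nm}|\le C_1e^{-|n-m|}$ for $|z|\le1$. Hence

$$
I_n(z)\le C_2\max_me^{-|n-m|/L}I_m(0).
$$

By the triangle inequality, any site attaining this maximum is $L$-dominant. Summing over $n$ gives

$$
\mathrm{IPR}_q(z)\le C_2^q\coth(q/2L)\,T,\qquad |z|\le1. \tag{17}
$$

Each dominant site has an exceptional set of measure at most $\eta/2$. By Markov's inequality, for all $z\in[0,1]$ outside a set of measure $\eta$, the dominant sites that are not exceptional at $z$ contribute at least $T/2$. Each of them has a feature of lifetime at least $I_m(0)/L$ within distance $L$. One feature serves at most $2L+1$ sites, so

$$
\mathcal P_q^q(z)\ge\frac{T}{2(2L+1)L^q}.
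$$

Together with Eq. (17), this proves Eq. (14).

For the converse, let $V_1=-2\sigma V_2\cos(Q/2)$ with $\sigma=\pm1$. Take $\psi_n(0)\propto\sigma^nf(n/N)$, where $f$ is a smooth bump supported in $(0,1)$. Then $\|(\hat H-2\sigma t)\psi(0)\|=O(1/N)$, and so

$$
\sum_n|I_n(z)-I_n(0)|=O(1/N),\qquad 0\le z\le1 .
$$

By (P3), $\mathcal P_1(z)=O(1/N)$ on this whole interval. It follows that $\mathcal P_q^q=O(N^{-q})$ for $q\ge1$ and, by Hölder's inequality, $\mathcal P_q^q=O(N^{1-2q})$ for $q<1$. Meanwhile $\mathrm{IPR}_q$ is of order $N^{1-q}$, so Eq. (14) fails. ∎

Equation (17) and its time reverse show that $\mathrm{IPR}_q$ changes by at most a fixed factor over a unit distance. Theorem 3 therefore implies that $\int_z^{z+1}\mathcal P_q^q\,dz'$ and $\mathrm{IPR}_q(z)$ agree up to a fixed factor for all $z$ and all large $N$. Off the ordered lines they have identical decay exponents for any input beam, without ensemble averaging.

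The entropy estimate (8) used only $p\le BI$. It therefore also holds whenever Eq. (14) holds with $q=1$.

On the ordered line with $|V_2|<t$, smooth beams stay smooth indefinitely. For the open chain, (P3), the Cauchy-Schwarz inequality and Eq. (4) give

$$
\mathcal P_1(z)^2\le\frac{\langle\psi|\hat H+2t|\psi\rangle}{t-|V_2|},
$$

and the right side is conserved. A broad beam with alternating signs thus keeps a small total lifetime at every distance, consistent with the smooth output profiles reported in Ref. [6].

## V. Conclusion

We have proved that persistence lifetimes and participation ratios of the generalized AAH model carry the same scaling information for every $q>0$, except where the model supports a state of constant intensity. This holds for real eigenstates throughout the spectrum, with explicit constants, and for arbitrary wavepackets at most propagation distances. The ordered line, its mirror image and the band centre of the uniform chain are the only exceptions. Near the ordered line, the persistent entropy of the open chain follows the scaling function of Eqs. (9) and (10).

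Some questions remain. The theorems identify two sets of exponents but do not compute their values in the critical phase. The two entropies always give the same classification when $\delta$ is bounded below, but equality of their scaling coefficients is proved only when $\tau$ is differentiable at $q=1$ or $\mathcal V=o(\ln^2N)$. The constants in Theorem 3 come from compactness and are not explicit.

In higher dimensions, a profile can avoid having peaks by forming ridges as well as plateaus. Classifying the lattices that support such ridges would be a first step towards extending these results to two-dimensional photonic arrays.
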